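\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sdp}{\Phi(SDP)}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\dfc}{def}

\title{Tight Spectral Guarantees for the Sparsest Cut SDP\\ with Triangle Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

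\begin{abstract}
Deshpande and Venkat \cite{DV} round the semidefinite program with $\ell_2^2$ triangle inequalities for non-uniform \textsc{Sparsest Cut} within a factor $O(r/\delta^2)$, when the generalized eigenvalues of the cost and demand graphs satisfy $\lambda_{r+1}\ge\Phi^*/(1-\delta)$. This was later improved to $r/\delta$. In this paper, we obtain the factor $O(\sqrt r/\delta)$, and the factor $O(r^{O(1/K)}\sqrt{\log r})$ when $\lambda_{r+1}$ is at least $K\ge2$ times the SDP value. Measured against the SDP value, the first bound has the optimal dependence on $r$ for every $\delta<1/2$, and neither factor of the second bound can be dropped. We also determine the largest integrality gap under the original spectral condition: it is $\Theta(\log r/\log\log r)$.
\end{abstract}

\section{Introduction}
Eigenvalues and semidefinite programs are the two main tools for finding sparse cuts. It is natural to ask how much better the semidefinite program becomes on an instance that has few small eigenvalues.

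An instance of \textsc{Sparsest Cut} consists of a \emph{cost} graph $C$ and a \emph{demand} graph $D$ on a set $V$ of $n$ vertices, with weights $c_e,d_e\ge0$ on the pairs $e$. The sparsity of $S\subseteq V$ is $\Phi(S)=C(S)/D(S)$, where $C(S)$ and $D(S)$ are the total weights of the pairs that $S$ separates. The least sparsity is $\Phi^*$. The instance is \emph{uniform} if all demands are equal. The semidefinite relaxation with $\ell_2^2$ triangle inequalities has value $\sdp\le\Phi^*$, and $\Phi^*/\sdp$ is its \emph{integrality gap}.

Let $\lambda_1\le\lambda_2\le\dotsb$ be the generalized eigenvalues of the Laplacians of $C$ and $D$. If $\lambda_{r+1}\ge\sdp/(1-\delta)$, then a $\delta$ fraction of the SDP solution lies in $r$ dimensions. Deshpande and Venkat \cite{DV} use this to round with a loss of $r/\delta^2$. We first take the square root of their bound. We then show that the spectral condition says much more than low dimension, because it also constrains nonlinear functions of the solution.

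\subsection{Our Results}
Our main result, proved in Sections \ref{sec:nonuniform} and \ref{sec:uniform}, is the following.

\begin{theorem}[Main Theorem]\label{thm:main}
Fix $\varepsilon>0$. Algorithm \ref{alg} runs in time $\mathrm{poly}(n)$. With high probability, its cut $T$ satisfies the following for all $r\ge1$ and $K>1$ such that $\lambda_{r+1}\ge K\cdot\sdp$.
\begin{enumerate}
\item[(a)] $\Phi(T)\le(1+\varepsilon)\,\sqrt r\,(1-1/K)^{-1}\,\sdp$.
\item[(b)] If $r,K\ge2$, then $\Phi(T)\le O\big(r^{A/K}\sqrt{\log r}\big)\,\sdp$, where $A$ is an absolute constant.
\item[(c)] If the instance is uniform and $k<K$ is a positive integer, then $\Phi(T)\le O_{k,K}\big(r^{1/(2k)}\big)\,\sdp$.
\end{enumerate}
\end{theorem}

In particular, $\lambda_{r+1}\ge\Phi^*/(1-\delta)$ gives a $(1+\varepsilon)\sqrt r/\delta$ approximation. We complement the theorem with a lower bound.

\begin{theorem}\label{thm:lower}
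For all integers $r,k\ge1$ and all $\gamma\in(0,1/2]$, there is a uniform instance with
\[
\lambda_{r+1}\ge(1-\gamma)(k+1)\,\sdp\qquad\text{and}\qquad\Phi^*\ge\Omega\big(\gamma^3k^{-1}r^{1/(2k)}\big)\,\sdp .
\]
\end{theorem}

\begin{coro}\label{cor}
The supremum of the integrality gap over instances with $\lambda_{r+1}\ge K\cdot\sdp$ is
\begin{enumerate}
\item[(i)] $\Theta_K(\sqrt r)$ for $1<K<2$;
\item[(ii)] $\Theta_K(r^{1/(2\lfloor K\rfloor)})$ for every non-integer $K>1$, if the instances are required to be uniform;
\item[(iii)] $\Theta(\sqrt{\log r})$ for $K\ge\max(2,\ln r)$.
\end{enumerate}
\end{coro}

The lower bound in (iii) comes from the $r$-vertex instances of Naor and Young \cite{NY}, for which $\lambda_{r+1}=\infty$. In view of (iii), one might expect the gap to be $O(\sqrt{\log r})$ whenever $\lambda_{r+1}\ge\Phi^*$. This is false, and we find the correct order.

\begin{theorem}\label{thm:gap}
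For every fixed $\delta\in[0,1)$, as $r\to\infty$, the supremum of the integrality gap over instances with $\lambda_{r+1}\ge\Phi^*/(1-\delta)$ is $\Theta(\log r/\log\log r)$. The lower bound holds for uniform instances.
\end{theorem}

Part (a) of the Main Theorem rests on the following property of $\ell_2^2$ spaces (see Subsection \ref{sub:lowdim}).

\begin{prop}\label{prop:frob}
Let $x_1,\dots,x_n$ satisfy the $\ell_2^2$ triangle inequalities and let $d_{ij}\ge0$. There are vectors $f_1,\dots,f_n$ with $\norm{f_i-f_j}\le\norm{x_i-x_j}^2$ for all $i,j$, and
\[
\sum_{i<j}d_{ij}\norm{f_i-f_j}\ \ge\ \Big\|\sum_{i<j}d_{ij}(x_i-x_j)(x_i-x_j)^T\Big\|_F .
\]
\end{prop}

\section{Previous and Related Work}
Arora, Rao and Vazirani \cite{ARV} bounded the integrality gap on uniform instances by $O(\sqrt{\log n})$. For general demands, Chang, Naor and Ren \cite{CNR} proved the same bound, improving on \cite{ALN} and matching the lower bound of \cite{NY}. A recent preprint of OpenAI \cite{OAI} gives uniform instances with gap $\Omega(\sqrt{\log n}/(\log\log n)^3)$.

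Guruswami and Sinop \cite{GS} introduced the condition on generalized eigenvalues. They obtain an $O(1/\delta)$ approximation from the Lasserre hierarchy, in time exponential in $r$. For the SDP with triangle inequalities alone, the bound of \cite{DV} was improved by Deshpande, Harsha and Venkat.

\begin{theorem}[Deshpande-Harsha-Venkat \cite{DHV}]
If $\lambda_{r}\ge\sdp/(1-\delta)$, the SDP can be rounded in polynomial time with a loss of $r/\delta$.
\end{theorem}

As far as we know, this was the best such bound for general demands. Two stronger bounds were known for uniform demands. Rabani and Venkat \cite{RV} proved $O_\delta(\sqrt r)$ under the same condition. Oveis Gharan and Trevisan \cite{OT} proved $O(\sqrt{\log r})$ when $K\gtrsim\log^{2.5}r$, by showing that the SDP solution is covered by few balls.

Theorem \ref{thm:main} extends both results to general demands, improves the first for $K>2$, and lowers the threshold in the second to $\ln r$. By Theorem \ref{thm:lower}, no bound polylogarithmic in $r$ holds when $K=o(\log r/\log\log r)$. For $r=O(\log n)$ and constant $\delta$, the algorithm of \cite{GS} is polynomial and remains better than ours. Beyond that range, part (b) improves on $O(\sqrt{\log n})$ when, for example, $r=n^{o(1)}$ and $K\ge\ln r$, or $r=(\log n)^{O(1)}$ and $K$ is a large enough constant.

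Our proof of part (b) uses the random zero sets of \cite{CNR} as a black box. Our lower bound adapts the construction of \cite{OAI}; Subsection \ref{sub:metric} says what we take from it and what we change.

\section{Notation and Preliminaries}

\paragraph*{Pairs and Vectors}
We write $X\lesssim Y$ if $X\le O(1)\,Y$ with an absolute constant. Unmarked norms are Euclidean. For a vector $v$, let $\hat v=v/\norm v$, with $\hat0=0$. For a vector-valued map $F$ on $V$ and a pair $e=\{i,j\}$, let $F_e=F_i-F_j$, in a fixed orientation. Put
\[
\cE_C(F)=\sum_ec_e\norm{F_e}^2,\qquad\cE_D(F)=\sum_ed_e\norm{F_e}^2,\qquad\Sigma_F=\sum_ed_eF_eF_e^T .
\]

\paragraph*{Generalized Eigenvalues}
$\lambda_{r+1}$ is the largest $\lambda\in[0,\infty]$ such that $\cE_C(f)\ge\lambda\,\cE_D(f)$ on some subspace of $\R^V$ of codimension at most $r$.

\paragraph*{Sparsest Cut SDP}
$\sdp$ is the minimum of $\cE_C(x)$ subject to $\cE_D(x)=1$ and the triangle inequalities for $\rho(i,j)=\norm{x_i-x_j}^2$. We fix an optimal $x$, and write $B(i,s)$ for closed balls of $\rho$. Then $\mu(e)=d_e\rho(e)$ is a probability measure on pairs. The triangle inequalities imply \cite{DV}
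\begin{equation}\label{eq:dv}
\abs{\inner{x_e}{x_{e'}}}\le\rho(e)\qquad\text{for all pairs }e,e'.
\end{equation}

\paragraph*{Contractions and Cuts}
A map $f$ on $V$ is a \emph{contraction} if $\norm{f_e}\le\rho(e)$ for all $e$. Let
\[
W=\max\Big\{\sum_ed_e\norm{f_e}\ :\ f\text{ is a contraction into Hilbert space}\Big\}.
\]
Euclidean distances are non-negative combinations of cut metrics, so $\Phi^*\le\sdp/W$ \cite{LLR}.

\paragraph*{Kernels}
A kernel is \emph{squared Euclidean} if it has the form $q(u,v)=\norm{X_u-X_v}^2$. The $\ell_1$ and $\ell_2$ distances are squared Euclidean. If $q$ is squared Euclidean, then $e^{-tq}$ is positive semidefinite for $t\ge0$, and $\phi(q)$ is squared Euclidean for every Bernstein function $\phi$ with $\phi(0)=0$ \cite{Sch}.

\section{Low dimension vs.\ low threshold rank}
We begin with the observation of Guruswami and Sinop \cite{GS} behind the earlier results, stated for an arbitrary map $F$. From here through Subsection \ref{sub:uniformupper}, we assume $\lambda_{r+1}\ge K\cdot\sdp>0$.

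\begin{prop}[\cite{GS}]\label{prop:tail}
For every vector-valued $F$ there is an orthogonal projection $\Pi$ of rank at most $r$ with $\cE_D(F-\Pi F)\le\cE_C(F)/\lambda_{r+1}$. Consequently,
\begin{equation}\label{eq:tail}
\cE_D(F)\le\cE_C(F)/\lambda_{r+1}+\sqrt r\,\norm{\Sigma_F}_F .
\end{equation}
\end{prop}
\begin{proof}
Consider the vectors $v$ for which $i\mapsto\inner{F_i}v$ lies in the subspace defining $\lambda_{r+1}$. They form a subspace of codimension at most $r$, and we let $\Pi$ project onto its orthogonal complement. Summing the defining inequality over an orthonormal basis of $\ker\Pi$ gives the first claim. For the second, $\cE_D(\Pi F)=\operatorname{tr}(\Pi\Sigma_F)\le\sqrt r\norm{\Sigma_F}_F$.
\end{proof}

\subsection{Low dimensional SDP solutions}\label{sub:lowdim}
The analysis in \cite{DV} loses the factor $\norm{\Sigma_x}_F^{-2}$. We lose only its square root, by optimizing over a family of contractions from \cite{DHV}.

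\begin{prop}[Restatement of Proposition \ref{prop:frob}]\label{prop:frob2}
$W\ge\norm{\Sigma_x}_F$.
\end{prop}
\begin{proof}
Consider only pairs with $\mu(e)>0$. For a distribution $\nu$ on them, the map $f_i=(\sqrt{\nu_{e'}}\inner{x_i}{x_{e'}})_{e'}$ is a contraction by \eqref{eq:dv}. Put $s_e=\norm{f_e}=(\sum_{e'}\nu_{e'}\inner{x_e}{x_{e'}}^2)^{1/2}$, and choose $\nu$ to maximize $W_0=\sum_ed_es_e$.

Every $s_e$ is positive. Otherwise, mixing $\nu$ with weight $t$ of the point mass at $e$ would gain order $\sqrt t$ and lose $O(t)$. The derivative of $W_0$ towards the point mass at any $e'$ is non-positive, which gives
\[
\sum_ed_e\,\frac{\inner{x_e}{x_{e'}}^2}{s_e}\le W_0\qquad\text{for all }e'.
\]
Since $1\le\frac12(s_{e'}/s_e+s_e/s_{e'})$, symmetry yields
\[
\norm{\Sigma_x}_F^2=\sum_{e,e'}d_ed_{e'}\inner{x_e}{x_{e'}}^2\le\sum_{e'}d_{e'}s_{e'}\sum_ed_e\frac{\inner{x_e}{x_{e'}}^2}{s_e}\le W_0^2 .\qedhere
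\]
\end{proof}

\subsection{Tensor powers}
For a map $G$ and an integer $p\ge1$, define $G^{[p]}_i=\norm{G_i}\hat G_i^{\otimes p}$. Writing $t=\langle\hat G_i,\hat G_j\rangle$, we have
\[
\|G^{[p]}_e\|^2=(\norm{G_i}-\norm{G_j})^2+2\norm{G_i}\norm{G_j}(1-t^p).
\]
Hence
\begin{equation}\label{eq:tensor}
\|G^{[p]}_e\|^2\le p\norm{G_e}^2,\qquad\text{and}\qquad\|G^{[p]}_e\|^2\ge\tfrac12\norm{G_e}^2\ \text{ for odd }p .
\end{equation}

Let $\pi$ be the average of the uniform measure on $V$ and the law of a random endpoint of $e\sim\mu$. The next proposition says that a map with uncorrelated directions cannot carry much demand.

\begin{prop}\label{prop:test}
Let $p\ge3$ and $\beta^{2p-4}\le1/M$. Suppose that $\norm{G_e}^2\le\rho(e)$ for all $e$, and that $\pi\{j:|\langle\hat G_i,\hat G_j\rangle|>\beta\}\le1/M$ for all $i$. Then
\[
\cE_D(G^{[p]})\le p/K+3(p+1)^2\sqrt{r/M}.
\]
\end{prop}
\begin{proof}
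Let $F=G^{[p]}$. By \eqref{eq:tensor}, $\cE_C(F)/\lambda_{r+1}\le p/K$. If $\norm{G_i}\ge\norm{G_j}$, then
\[
F_i-F_j=(\norm{G_i}-\norm{G_j})\,\hat G_i^{\otimes p}+\sum_{s=0}^{p-1}\hat G_j^{\otimes s}\otimes\norm{G_j}(\hat G_i-\hat G_j)\otimes\hat G_i^{\otimes(p-1-s)} .
\]
In each of these $p+1$ terms, one factor has norm at most $\norm{G_e}$ and the others are $\hat G_i$ or $\hat G_j$. Therefore
\[
\abs{\inner{F_e}{F_{e'}}}\le(p+1)^2\sqrt{\rho(e)\rho(e')}\ \beta(e,e')^{p-2},\qquad\beta(e,e')=\max_{i\in e,\,j\in e'}|\langle\hat G_i,\hat G_j\rangle| .
\]
A pair drawn from $\mu$ meets a set $S$ with probability at most $4\pi(S)$. So $\beta(e,e')>\beta$ with probability at most $8/M$ for independent $e,e'\sim\mu$. Thus $\norm{\Sigma_F}_F^2\le9(p+1)^4/M$, and \eqref{eq:tail} applies.
\end{proof}

\section{Non-uniform sparsest cut}\label{sec:nonuniform}
Algorithm \ref{alg} searches for the best contraction, so it does not need to know $r$ or $K$.

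\begin{algorithm}[ht]
\caption{Rounding by the best contraction}\label{alg}
\begin{algorithmic}[1]
\REQUIRE $C,D$ and an optimal SDP solution $x$
\ENSURE A cut $(T,\bar T)$
\STATE Find a contraction $f:V\to\R^n$ attaining $W$
\STATE Draw $O(\varepsilon^{-2}\log n)$ independent standard Gaussian vectors $g$
\STATE Output the sparsest of the cuts $\{i:\inner g{f_i}\le\inner g{f_j}\}$, over all these $g$ and all $j\in V$
\end{algorithmic}
\end{algorithm}

Step 1 is a semidefinite program, since it maximizes $\sum_ed_et_e$ subject to $t_e^2\le\norm{f_e}^2\le\rho(e)^2$ over Gram matrices. As usual, we ignore numerical precision. With high probability, Step 2 embeds the points $f_i$ into $\ell_1$ with distortion $1+\varepsilon$, and then
\begin{equation}\label{eq:alg}
\Phi(T)\le(1+\varepsilon)\,\sdp/W .
\end{equation}
This also covers the case $\sdp=0$, as $W>0$. It remains to bound $W$ from below.

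In the next three subsections we put $L=\ln r$ and $M=r^3$, and we assume $K_0\le K\le L$ for a large absolute constant $K_0$. In particular $r$ is large, so for $3\le p\le6L$ the conclusion of Proposition \ref{prop:test} gives
\begin{equation}\label{eq:test}
\cE_D(G^{[p]})\le2p/K .
\end{equation}

\subsection{Local scales}
Let $\omega_i$ be the least $s\ge0$ with $\pi(B(i,s))\ge1/M$. Then $\abs{\omega_i-\omega_j}\le\rho(i,j)$. For $e=\{i,j\}$, put $\bar\omega(e)=\omega_i+\omega_j$. We show that few pairs are much shorter than this local scale. This is a multi-scale analogue of the clustering in \cite{OT}.

Choose vectors $G_i$ with $G_i=0$ if $\omega_i=0$, and otherwise
\[
\inner{G_i}{G_j}=\frac{2\omega_i\omega_j}{\omega_i+\omega_j+\rho(i,j)}=2\omega_i\omega_j\int_0^\infty e^{-s\omega_i}e^{-s\omega_j}e^{-s\rho(i,j)}\,ds .
\]
They exist because the integrand is positive semidefinite. We have $\norm{G_i}^2=\omega_i$ and, for $\rho(e)>0$,
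\begin{equation}\label{eq:Gupper}
\norm{G_e}^2=\frac{(\omega_i-\omega_j)^2+\bar\omega(e)\rho(e)}{\bar\omega(e)+\rho(e)}\le\rho(e).
\end{equation}
Moreover $0\le\langle\hat G_i,\hat G_j\rangle\le(1+\rho(e)/\bar\omega(e))^{-1}$ when $\bar\omega(e)>0$. So for every $p\ge1$,
\begin{equation}\label{eq:Glower}
\|G^{[p]}_e\|^2\ge\bar\omega(e)\Big(1-\frac1{1+p\rho(e)/\bar\omega(e)}\Big)\ge\tfrac12\min\{\bar\omega(e),p\rho(e)\}.
\end{equation}

\begin{prop}\label{prop:local}
Let $R=40\lceil5L\rceil/K$. Then $\mu\{e:\bar\omega(e)>R\rho(e)\}\le1/10$.
\end{prop}
\begin{proof}
If $\rho(i,j)\ge\omega_i>0$, then $\langle\hat G_i,\hat G_j\rangle\le2\sqrt{\omega_i\omega_j}/(2\omega_i+\omega_j)\le1/\sqrt2$. The set $\{j:\rho(i,j)<\omega_i\}$ has measure less than $1/M$. Hence \eqref{eq:test} applies with $\beta=1/\sqrt2$ and $p=\lceil5L\rceil$. With \eqref{eq:Glower}, it gives $\E_\mu\min\{\bar\omega(e)/\rho(e),p\}\le4p/K$. Since $R=40p/K\le p$, Markov's inequality finishes the proof.
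\end{proof}

Note that $1\le R\lesssim L/K\le r^{1/K}$.

\subsection{Long pairs}
We use the following case of \cite[Theorem 1]{CNR}. We have decreased $a$ and increased $b$, which only weakens it.

\begin{theorem}[Chang-Naor-Ren \cite{CNR}]\label{thm:cnr}
There are absolute constants $0<a\le1/4$ and $b\ge3$ with the following property. For every finite $\ell_2^2$ space, every measure $\pi$ of full support and every $\tau>0$, there is a random non-empty set $\cZ_\tau$ such that whenever $\rho(i,j)\ge\tau$,
\[
\Pr\Big[i\in\cZ_\tau\ \text{ and }\ \rho(j,\cZ_\tau)\ge\frac{a\tau}{\sqrt{1+\Delta}}\Big]\gtrsim1,\qquad\text{where }\Delta=\ln\frac{\pi(B(j,b\tau))}{\pi(B(j,a\tau))}.
\]
\end{theorem}

Put $c_0=a/2$. Call a pair \emph{long} if $\bar\omega(e)\le c_0\rho(e)$, and \emph{medium} if $c_0\rho(e)<\bar\omega(e)\le R\rho(e)$. For long pairs we use measured descent \cite{KLMN}, stopped at measure $1/M$.

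\begin{prop}\label{prop:long}
There is a contraction $f$ with $\norm{f_e}\gtrsim\rho(e)/\sqrt L$ for every long pair.
\end{prop}
\begin{proof}
For $t\in[0,\ln M]$, let $\omega^t_i$ be the least $s$ with $\pi(B(i,s))\ge e^{-t}$. For $\tau\in2^{\mathbb Z}$, let $\psi_\tau(s)=\max\{0,\min\{s-a\tau/2,\ 2b\tau-s\}\}$. Define
\[
f_i(t,\tau,\cZ_\tau)=\min\{\rho(i,\cZ_\tau),\ \psi_\tau(\omega_i^t)\},\qquad\norm h^2=\int_0^{\ln M}\sum_\tau\E\,h(t,\tau,\cZ_\tau)^2\,dt .
\]
Every coordinate is $1$-Lipschitz in $i$. For fixed $i$ and $t$, only $O(1)$ values of $\tau$ contribute. So $\norm{f_e}\lesssim\sqrt L\,\rho(e)$ for all $e$.

Let $e=\{i,j\}$ be long, with $\tau\le\rho(e)<2\tau$ and $\pi(B(j,a\tau))\le\pi(B(i,a\tau))$. These two balls are disjoint subsets of $B(j,b\tau)$, so $\Delta\ge\ln2$. Since $\omega_j\le a\tau$, we have $\pi(B(j,a\tau))\ge1/M$. Hence the $t$ with $\pi(B(j,a\tau))<e^{-t}\le\pi(B(j,b\tau))$ form an interval of length $\Delta$ inside $[0,\ln M]$.

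For these $t$ we have $\omega^t_j\in(a\tau,b\tau]$, so $\psi_\tau(\omega^t_j)\ge a\tau/2$. On the event of Theorem \ref{thm:cnr}, the coordinate of $f_i$ is zero and that of $f_j$ is at least $a\tau/(2\sqrt{1+\Delta})$. Thus $\norm{f_e}^2\gtrsim\tau^2\Delta/(1+\Delta)\gtrsim\rho(e)^2$. Now rescale $f$.
\end{proof}

\subsection{Medium pairs}
We will split $\hat G$ into a part of small Gaussian width and a part with uncorrelated directions. The first part is handled by the next proposition. It takes the place of the chaining argument of \cite{ARV}, and like the version of that argument in \cite{Rot}, it considers local maxima of a Gaussian process.

\begin{prop}\label{prop:smooth}
Let $\eta,\zeta\in(0,1]$, let $\cN$ be a finite set of unit vectors, and let $S(g)=\eta^{-1}\max_{w\in\cN}\abs{\inner gw}$, with $S=0$ if $\cN$ is empty. Suppose that vectors $\Psi_i$ satisfy, for all $g,i,j$,
\begin{equation}\label{eq:psi}
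\abs{\inner g{\Psi_i}}\le S(g),\qquad\norm{\omega_i\Psi_i-\omega_j\Psi_j}\le\rho(i,j)+\sqrt{\omega_i\rho(i,j)} .
\end{equation}
Then there is a map $f$ into Hilbert space such that, for all $e=\{i,j\}$,
\[
\norm{\omega_i\Psi_i-\omega_j\Psi_j}-6\zeta\bar\omega(e)\ \le\ \norm{f_e}\ \lesssim\ \eta^{-2}\zeta^{-2}\sqrt{\log(2+|\cN|)}\ \rho(e).
\]
\end{prop}
\begin{proof}
Let $g$ be a standard Gaussian vector. Put $s=1+(\E S^2)^{1/2}\lesssim\eta^{-1}\sqrt{\log(2+|\cN|)}$ and $\Lambda=s/(\eta\zeta^2)$. Define $f_i\in L_2(g)$ by
\[
f_i(g)=\max_{j\in V}\ \big[\omega_j\inner g{\Psi_j}-(\Lambda+S(g))\,\rho(i,j)\big].
\]
For each $g$ this is $(\Lambda+S(g))$-Lipschitz in $i$, so $\norm{f_e}\le2\Lambda\rho(e)$.

Let $j^*$ attain the maximum, and put $\rho^*=\rho(i,j^*)$. Comparing with $j=i$ gives
\[
(\Lambda+S)\rho^*\le(\omega_i+\omega_{j^*})S\le(2\omega_i+\rho^*)S .
\]
Hence $\E\rho^*\le2\omega_is/\Lambda=2\eta\zeta^2\omega_i$. Almost everywhere, $\nabla f_i=\omega_{j^*}\Psi_{j^*}-\rho^*\nabla S$ and $\norm{\nabla S}\le1/\eta$. By \eqref{eq:psi},
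\[
\norm{\E\nabla f_i-\omega_i\Psi_i}\le(1+1/\eta)\,\E\rho^*+\sqrt{\omega_i\E\rho^*}\le6\zeta\omega_i .
\]
Finally, Bessel's inequality and Gaussian integration by parts give $\norm{f_e}\ge\norm{\E[g\,f_e(g)]}=\norm{\E\nabla f_i-\E\nabla f_j}$.
\end{proof}

\begin{prop}\label{prop:medium}
There is a contraction $f$ with $\norm{f_e}\gtrsim r^{-O(1/K)}\rho(e)/\sqrt L$ for all medium pairs outside a set of $\mu$-measure at most $1/10$.
\end{prop}
\begin{proof}
Put $c_1=c_0/10240$. As $K_0$ is large, there is an odd $p\ge5$ with $c_1K\le p\le2c_1K$. Let
\[
\beta=r^{-3/p},\qquad\gamma=\tfrac18\sqrt{c_0/R},\qquad\eta=\beta\gamma/2 .
\]

\emph{The decomposition.} We use an energy increment, as in weak regularity lemmas \cite{FK}. Given a set $\cN$ of unit vectors, let $z_i$ be the point nearest to $\hat G_i$ in the convex set
\[
P=\{z:\abs{\inner zw}\le\eta\text{ for all }w\in\cN\},
\]
and let $\Psi_i=\hat G_i-z_i$. Start with $\cN=\emptyset$. While some unit vector $w$ has $\pi\{i:\abs{\inner{z_i}w}>2\eta\}>1/M$, add it to $\cN$.

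When $P$ shrinks, $\norm{\Psi_i}^2$ grows by at least the squared distance that $z_i$ moves. So every step increases $\E_\pi\norm{\Psi_i}^2\le1$ by at least $\eta^2/M$. The process therefore stops with $|\cN|\le M/\eta^2=r^{O(1)}$.

Both $z_i$ and $\Psi_i$ are $1$-Lipschitz functions of $\hat G_i$, and both have norm at most $1$. For $g\in P$ we have $\inner g{\Psi_i}\le\inner{z_i}{\Psi_i}\le1$. By homogeneity and symmetry, this is the first condition in \eqref{eq:psi}. By \eqref{eq:Gupper},
\begin{equation}\label{eq:polar}
(\sqrt{\omega_i}-\sqrt{\omega_j})^2+\min\{\omega_i,\omega_j\}\,\|\hat G_i-\hat G_j\|^2\le\rho(i,j).
\end{equation}
This gives the second condition, since $\norm{\omega_i\Psi_i-\omega_j\Psi_j}\le\abs{\omega_i-\omega_j}+\min\{\omega_i,\omega_j\}\norm{\Psi_i-\Psi_j}$.

\emph{The uncorrelated part carries little demand.} Let $Z_i=\sqrt{\omega_i}\,(\norm{z_i}-\gamma)_+\hat z_i$. The map $z\mapsto(\norm z-\gamma)_+\hat z$ is $1$-Lipschitz, so \eqref{eq:polar} gives $\norm{Z_e}^2\le4\rho(e)$. If $|\langle\hat Z_i,\hat Z_j\rangle|>\beta$, then $|\langle\hat Z_i,z_j\rangle|>\beta\gamma=2\eta$. For fixed $i$, the set of such $j$ has measure at most $1/M$ by the stopping rule.

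Thus \eqref{eq:test} applies to $Z/2$, and \eqref{eq:tensor} gives $\cE_D(Z)\le16p/K\le32c_1$. By Markov's inequality, $\norm{Z_e}^2\le c_0\rho(e)/32$ outside a set of $\mu$-measure at most $1/10$.

\emph{The other part separates the remaining pairs.} Let $e=\{i,j\}$ be a medium pair outside that set, with $\omega_i\ge\omega_j$. Put $t=\sqrt{c_0\rho(e)/2}$. Then $\norm{G_e}\ge t$ by \eqref{eq:Glower}. Also $\norm{Z_e}\le t/4$ and $\gamma(\sqrt{\omega_i}+\sqrt{\omega_j})\le t/4$. Since $\norm{G_i-Z_i-\sqrt{\omega_i}\Psi_i}\le\gamma\sqrt{\omega_i}$, and likewise for $j$, we get
\[
\norm{\sqrt{\omega_i}\Psi_i-\sqrt{\omega_j}\Psi_j}\ge t/2 .
\]
Multiplying by $\sqrt{\omega_i}\ge t$ yields
\[
\norm{\omega_i\Psi_i-\omega_j\Psi_j}+\abs{\omega_i-\omega_j}\ge c_0\rho(e)/4 .
\]
Take $f$ from Proposition \ref{prop:smooth} with $\zeta=c_0/(48R)$. Then $\norm{f_e}+\abs{\omega_i-\omega_j}\ge c_0\rho(e)/8$. The map $i\mapsto(f_i,\omega_i)$ has Lipschitz constant $O(R^3r^{6/p}\sqrt L)=O(r^{O(1/K)}\sqrt L)$, and we rescale it.
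\end{proof}

\begin{theorem}[Restatement of Theorem \ref{thm:main}(a),(b)]\label{thm:restate}
$W\ge(1-1/K)/\sqrt r$. If $r,K\ge2$, then $W\gtrsim r^{-A/K}/\sqrt{\log r}$ for an absolute constant $A$.
\end{theorem}
\begin{proof}
Applying \eqref{eq:tail} to $x$ gives $1\le1/K+\sqrt r\norm{\Sigma_x}_F$. The first claim follows from Proposition \ref{prop:frob2}.

For large enough $A$, the first claim implies the second when $K\le K_0$ or $\ln r\le K_0$. If $K>\ln r$, we may replace $K$ by $\ln r$. So we may assume $K_0\le K\le L$. By Proposition \ref{prop:local}, the pairs covered by Propositions \ref{prop:long} and \ref{prop:medium} have $\mu$-measure at least $4/5$. One of those two contractions gives the bound.
\end{proof}

\section{Uniform sparsest cut}\label{sec:uniform}
Throughout this section $d_e=1/n^2$, and vertices in expectations are independent and uniform. Thus $\cE_D(F)=\E\norm{F_i-\E F}^2$.

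\subsection{The exact exponent}\label{sub:uniformupper}
Here we use the Mazur map, as in Matou\v sek's extrapolation argument \cite{Mat}.

\begin{theorem}[Restatement of Theorem \ref{thm:main}(c)]
For uniform instances and integers $1\le k<K$, we have $W\ge\Omega_{k,K}(r^{-1/(2k)})$.
\end{theorem}
\begin{proof}
Put $\delta=1-k/K$. We may assume $W\le\delta/24$. Translate so that $\E x_i=0$, and then $\E\norm{x_i}^2=1$. Every contraction has $\E\norm{f_i-f_j}\le2W$. Since $\norm{x_i}^2=\E_j\rho(i,j)-1$ is a contraction, $\E|\norm{x_i}^2-1|\le2W$.

Let $P_i\in L_{2k}(V)$ be the function $j\mapsto\inner{x_i}{x_j}$. Then $\E P_i=0$, and $\norm{P_e}_{2k}\le\rho(e)$ by \eqref{eq:dv}. The Mazur map $\mathsf MP=\operatorname{sign}(P)|P|^k/\norm P_{2k}^{k-1}$ from $L_{2k}$ to $L_2$ is $O_k(1)$-Lipschitz and satisfies
\[
\norm{P-P'}_{2k}\le O_k(1)\norm{\mathsf MP-\mathsf MP'}_2^{1/k}(\norm P_{2k}+\norm{P'}_{2k})^{1-1/k};
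\]
see \cite[Theorem 9.1]{BL}, extended from the sphere by homogeneity. By Jensen's and H\"older's inequalities, $N=\E\norm{P_i}_{2k}$ satisfies $N\le\E\norm{P_i-P_j}_{2k}\le O_k(W^{1/k}N^{1-1/k})$. Hence $N\le O_k(W)$.

Let $F=x^{[k]}$. Take $\Pi$ from Proposition \ref{prop:tail} and enlarge its range to contain $\E F$. By \eqref{eq:tensor}, $\E\norm{\Pi F_i}^2\ge\delta$. Let $S=\{i:\norm{x_i}^2\ge1/2,\ \norm{P_i}_{2k}\le4N/\delta\}$. Its complement has measure at most $4W+\delta/4$, so $\E[\norm{F_i}^21_{i\notin S}]\le6W+\delta/4\le\delta/2$. For $i,j\in S$ we have $\abs{\inner{F_i}{F_j}}\le2^k\abs{\inner{x_i}{x_j}}^k$. Therefore
\[
\frac\delta2\le\E\big[\norm{\Pi F_i}^21_{i\in S}\big]\le\sqrt{r+1}\,\Big(\E\big[\inner{F_i}{F_j}^21_{i,j\in S}\big]\Big)^{1/2}\le\sqrt{r+1}\,(8N/\delta)^k .\qedhere
\]
\end{proof}

\subsection{An $\ell_2^2$ metric close to the hypercube}\label{sub:metric}
For $\theta\in\R^m$, write $|\theta|=\norm\theta/\sqrt m$. We build an $\ell_2^2$ space that looks like the Hamming cube at large scales, but whose contractions into $\ell_1$ are nearly constant.

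\begin{prop}\label{prop:metric}
Let $m$ be larger than an absolute constant, and let $m^{-1/2}\le\kappa\le1$. There are a finite set $V$, a squared Euclidean semimetric $\rho$ on $V$, and a map $y:V\to\{\pm1\}^m$ with all fibers of equal size, such that
\begin{enumerate}
\item[(i)] $\big|\rho(u,v)-|y(u)-y(v)|^2\big|\lesssim\kappa$ for all $u,v$;
\item[(ii)] every contraction $F:V\to\ell_1$ has $\E\norm{F_u-F_v}_1\lesssim1/(\kappa\sqrt m)$.
\end{enumerate}
\end{prop}

The plan of the proof is that of \cite{OAI}. From that paper come the rounded $\ell_1$ charts over a common parameter space, their extension by components of small amplitude, the repair of triangle inequalities, the comparison of gradients, and the passage to copies and to costs. We make two changes. First, our base metric is close to the Hamming metric, whereas theirs is Euclidean. Theorem \ref{thm:gap} depends on this. Second, we use two Kashin charts and repair at two separate scales. This removes all logarithmic losses, at the price of any control on $|V|$.

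\begin{proof}
For a kernel $q$, let $\dfc_q(u,v,w)=q(u,w)-q(u,v)-q(v,w)$. If $q$ is squared Euclidean, then $\dfc_q\le2\sqrt{q(u,v)q(v,w)}$. For $t>0$ and $a,b\in[0,\infty]$, put
\[
S_t(a)=t(1-e^{-a/t}),\qquad\mathrm m_t(a,b)=\min\{a,t\}\min\{b,t\}/t .
\]
For finite $a,b$, this equals $\min\{t,a,b,ab/t\}$. We have $S_t(a)+S_t(b)-S_t(a+b)=t(1-e^{-a/t})(1-e^{-b/t})$. So for any semimetric $\ell$, with infinite values allowed,
\begin{equation}\label{eq:repair}
\dfc_{S_t(\ell)}(u,v,w)\le-\tfrac13\,\mathrm m_t(\ell(u,v),\ell(v,w)).
\end{equation}
Fix a smooth probability density $\varphi$ on $\R^m$ supported in $\{\norm\theta\le1/4\}$. Let $\epsilon=m^{-1/2}(1+\int\norm{\nabla\varphi})^{-1}$, so that $\epsilon\le\kappa$.

\medskip\noindent\emph{Step 1: the base metric.} Let
\[
Q=[-2,2]^m,\qquad\Delta(\theta)=\tfrac1m\min_{y\in\{\pm1\}^m}\norm{\theta-y}_1,\qquad\Omega=\{\theta\in Q:\Delta(\theta)\le4\kappa\}.
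\]
The kernel $|\theta-\theta'|^2$ is a metric on $\{\pm1\}^m$, so its defect on $\Omega$ is $O(\kappa)$. Its defect is also at most $2ab$, where $a,b\le4$ are the two distances from the middle point. So the defect is $O(\mathrm m_\kappa(a,b))$. By \eqref{eq:repair}, for a large absolute constant $A_1$,
\[
q_0(\theta,\theta')=|\theta-\theta'|^2+A_1S_\kappa(|\theta-\theta'|)
\]
is a metric on $\Omega$. Define $q$ in the same way, but with $\sqrt{|\theta-\theta'|^2+\epsilon^2}-\epsilon$ as the argument of $S_\kappa$. Then $q$ is smooth. It is a Bernstein function of $|\theta-\theta'|^2$, so it is squared Euclidean. On $Q\times Q$,
\begin{equation}\label{eq:q}
|q-q_0|\lesssim\epsilon,\qquad q\lesssim|\theta-\theta'|^2/\epsilon,\qquad\norm{\nabla_\theta q}\lesssim1/\sqrt m .
\end{equation}

\medskip\noindent\emph{Step 2: two charts.} Kashin's theorem \cite{Kas,PisBook} says that, for fixed $\alpha<1$, a uniformly random subspace of $\R^N$ of dimension $\alpha N$ satisfies $\norm z\le O_\alpha(N^{-1/2})\norm z_1$ with probability $1-o(1)$.

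Let $J_1,J_2$ be independent $2m\times m$ matrices with independent $N(0,1/m)$ entries. With probability $1-o(1)$, their singular values lie in $[1/4,3]$. Their ranges, and the kernel of $[J_1^T,-J_2^T]$, are uniformly random subspaces. So we can fix $J_1,J_2$ with these singular value bounds and with
\begin{align}
\norm v&\lesssim\norm{J_sv}_1/\sqrt m&&(v\in\R^m,\ s=1,2),\label{eq:k1}\\
\norm{J_1^Tz_1}&\lesssim(\norm{z_1}_1+\norm{z_2}_1)/\sqrt m+\norm{J_1^Tz_1-J_2^Tz_2}&&(z_1,z_2\in\R^{2m}).\label{eq:k2}
\end{align}
Indeed, \eqref{eq:k2} follows from Kashin's bound on the kernel when $J_1^Tz_1=J_2^Tz_2$. In general, first change $z_2$ by a vector of Euclidean norm at most $4\norm{J_1^Tz_1-J_2^Tz_2}$ to reach this case.

By \eqref{eq:k1} and duality, each $v\in\R^m$ equals $J_s^Tz$ for some $z$ with $\norm z_\infty\lesssim\norm v/\sqrt m$. The solution of least $\ell_{\ln(2m)}$ norm satisfies the same bound and depends continuously on $v$. So there are continuous maps $z_s$ on $Q\times Q$ with
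\[
J_s^Tz_s(\theta,\theta')=\nabla_\theta q(\theta,\theta'),\qquad\norm{z_s}_\infty\lesssim1/m,\qquad z_s(\theta,\theta)=0 .
\]
Approximate $z_s$ by a polynomial and subtract the value of that polynomial at $(\theta,\theta)$. This gives finitely many monomials $\beta_j$ and $\R^{2m}$-valued polynomials $\alpha_{s,j}$ such that
\[
h_s(\theta,\theta')=\sum_j\alpha_{s,j}(\theta)\big(\beta_j(\theta)-\beta_j(\theta')\big)\quad\text{satisfies}\quad\norm{h_s-z_s}\le1/m\ \text{ on }Q\times Q.
\]

A \emph{point} is a pair $u=(s,a)$ with $s\in\{1,2\}$ and $a\in\R^{2m}$. Write $a=J_s\theta_u+n_u$, with $n_u$ orthogonal to the range of $J_s$. Let $\ell((s,a),(s',a'))$ be $\norm{a-a'}_1/m$ if $s=s'$, and $\infty$ otherwise. The kernel $e^{-\ell/t}$ is positive semidefinite, so $S_t(\ell)$ is squared Euclidean. For a small $\tau>0$, define
\[
Z_j(u)=\tau\beta_j(\theta_u)+\frac{\inner{n_u}{\alpha_{s,j}(\theta_u)}}{2\tau},\qquad\tilde q(u,v)=q(\theta_u,\theta_v)+\sum_j(Z_j(u)-Z_j(v))^2 .
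\]

Let $\cT_\xi=\{u:\theta_u\in Q,\ \norm{n_u}\le\xi\}$, which is compact and convex in each chart. Let $\Pi_s$ be the projection onto the range of $J_s$. For $u=(s,a)$ and $v$ in $\cT_0$, differentiation gives
\[
\nabla_a\tilde q(u,v)=\Pi_sz_s(\theta_u,\theta_v)+(I-\Pi_s)h_s(\theta_u,\theta_v)+o(1),
\]
uniformly as $\tau\to0$. The first two terms add up to within $1/m$ of $z_s(\theta_u,\theta_v)$. Using \eqref{eq:q} and \eqref{eq:k1}, we can fix $\tau$ so small that, on $\cT_0$, we have $\tilde q\lesssim\ell^2/\epsilon$ and
\begin{equation}\label{eq:tube}
\norm{\nabla_a\tilde q}_\infty\lesssim1/m,\qquad|\tilde q(u,v)-q_0(\theta_u,\theta_v)|\lesssim\epsilon .
\end{equation}

\medskip\noindent\emph{Step 3: triangle inequalities.} There is a finite $\Gamma$, possibly huge, with $\tilde q\le\Gamma\ell^2$ on $\cT_1$. Put $\epsilon'=\min\{\epsilon,1/\Gamma\}$. Consider triples $u,v,w$ whose parameters lie in $\Omega$, and write $\ell_1=\ell(u,v)$ and $\ell_2=\ell(v,w)$.

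On $\cT_0$ we have three bounds on $\dfc_{\tilde q}$. It is $O(\epsilon)$, because $q_0$ is a metric. It is $O(\min\{\ell_1,\ell_2\})$, by integrating the gradient bound along segments. It is $O(\ell_1\ell_2/\epsilon)$, because $\tilde q$ is squared Euclidean. So $\dfc_{\tilde q}\lesssim\mathrm m_\epsilon(\ell_1,\ell_2)$ on $\cT_0$. By uniform continuity, there is $\xi\in(0,1]$ such that \eqref{eq:tube} holds on $\cT_\xi$ with doubled constants, and
\[
\dfc_{\tilde q}\le O(\mathrm m_\epsilon(\ell_1,\ell_2))+\epsilon'\qquad\text{on }\cT_\xi .
\]
On $\cT_\xi$ the defect is still $O(\min\{\ell_1,\ell_2\})$, and it is at most $2\ell_1\ell_2/\epsilon'$. Hence $\dfc_{\tilde q}\lesssim\mathrm m_\epsilon(\ell_1,\ell_2)+\mathrm m_{\epsilon'}(\ell_1,\ell_2)$. By \eqref{eq:repair}, for a large absolute constant $A_2$,
\[
\rho=\tilde q+A_2S_\epsilon(\ell)+A_2S_{\epsilon'}(\ell)
\]
is a squared Euclidean semimetric on $\{u\in\cT_\xi:\theta_u\in\Omega\}$. It satisfies
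\begin{equation}\label{eq:rho}
\rho\lesssim\ell,\qquad|\rho(u,v)-q_0(\theta_u,\theta_v)|\lesssim\epsilon .
\end{equation}
Let $V_0$ be the finite set of these points with $a\in\sigma\mathbb Z^{2m}$, for a sufficiently small $\sigma>0$.

\medskip\noindent\emph{Step 4: contractions have small gradients.} Let $F:V_0\to\ell_1$ be a contraction, translated so that $\norm{F_u}_1\lesssim1$. Let $\Omega'=\{\theta\in[-1,1]^m:\Delta(\theta)\le3\kappa\}$. The set $\Omega''$ of points within Euclidean distance $1/2$ of $\Omega'$ is a compact subset of the interior of $\Omega$.

Let $U,U'$ be independent and uniform in $[0,1]^{2m}$. For $\theta\in\Omega''$, define
\[
F^s(\theta)=\bar F^s(J_s\theta),\qquad\text{where}\quad\bar F^s(a)=\E\,F\big(s,\sigma\lfloor a/\sigma+U+U'\rfloor\big).
\]
For small $\sigma$, only points of $V_0$ occur here. The map $\bar F^s$ is $C^1$. Each of its partial derivatives is an average of difference quotients of $F$ along lattice edges, so it has $\ell_1$ norm $O(1/m)$ by \eqref{eq:rho}. Thus the coordinates $F^s_k$ satisfy
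\begin{equation}\label{eq:rep}
\nabla F^s_k=J_s^Tz^s_k\quad\text{for some vectors }z^s_k\text{ with}\quad\sum_k\norm{z^s_k}_1\lesssim1 .
\end{equation}
Also by \eqref{eq:rho}, $\norm{F^s(\theta)-F_u}_1\lesssim|\theta-\theta_u|+\epsilon$ for all $u\in V_0$, and $\norm{F^1-F^2}_1\lesssim\epsilon$.

Let $H^s=F^s*\varphi$, defined near $\Omega'$. It inherits \eqref{eq:rep}, and
\[
\sum_k\norm{\nabla H^1_k-\nabla H^2_k}\lesssim\epsilon\int\norm{\nabla\varphi}\le1/\sqrt m .
\]
Summing \eqref{eq:k2} over $k$ gives the first of the following bounds on $\Omega'$, and the second holds by averaging:
\begin{equation}\label{eq:grad}
\sum_k\norm{\nabla H^1_k}\lesssim1/\sqrt m,\qquad\norm{H^1(\theta)-F_u}_1\lesssim|\theta-\theta_u|+1/\sqrt m .
\end{equation}

\medskip\noindent\emph{Step 5: the measure.} Let $g$ be a standard Gaussian vector in $\R^m$, and obtain $\theta(g)$ by truncating each coordinate of $g/\kappa$ to $[-1,1]$. Then $m\Delta(\theta(g))\le\#\{j:|g_j|<\kappa\}$. By Chebyshev's inequality, the event $\mathcal B=\{\Delta(\theta(g))\ge2\kappa\}$ has probability at most $1/(\kappa m)\le\min\{\kappa,1/2\}$.

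Let $\chi(g)$ be $3-\Delta(\theta(g))/\kappa$ truncated to $[0,1]$. It equals $1$ outside $\mathcal B$, vanishes unless $\theta(g)\in\Omega'$, and is $(\kappa^2\sqrt m)^{-1}$-Lipschitz. For Lipschitz $h$ and an independent copy $g'$ of $g$, Pisier's inequality \cite{Pis} states that $\E|h(g)-h(g')|\lesssim\E\norm{\nabla h}$. Apply it to each coordinate of $H(g)=\chi(g)H^1(\theta(g))$ and use \eqref{eq:grad}:
\[
\E\norm{H(g)-H(g')}_1\lesssim\frac1{\kappa\sqrt m}+\frac{\Pr[\mathcal B]}{\kappa^2\sqrt m}\lesssim\frac1{\kappa\sqrt m}.
\]

Now condition on the complement of $\mathcal B$, and let $u=(1,\sigma\lfloor J_1\theta(g)/\sigma\rfloor)$ and $y=\operatorname{sign}(g)$. By \eqref{eq:grad}, the bound in (ii) holds for independent samples of $u$. Moreover, $y$ is uniform and $\norm{\theta_u-y}_1\le4\kappa m$.

Approximate the law of $(u,y)$, within total variation $1/m$, by a rational law that has these last two properties and gives every $u\in V_0$ positive mass. This is possible because every $\theta_u$ lies in $\Omega$. Let $V$ consist of copies of the pairs $(u,y)$, with multiplicities proportional to this law, and let copies inherit $\rho$ from $V_0$. A contraction on $V$ agrees on all copies of $u$, so it is a contraction on $V_0$. This proves (ii). Part (i) follows from \eqref{eq:rho} and the definition of $q_0$.
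\end{proof}

\subsection{Integrality gaps}
We control the spectrum by adding the edges of a noisy hypercube. These edges are cheap for $\rho$, by part (i) of Proposition \ref{prop:metric}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $m=\lfloor r^{1/k}\rfloor$, $\eta=\gamma/k$ and $\kappa=c\gamma\eta$, for a small absolute constant $c$. If $m$ is bounded or $\kappa<m^{-1/2}$, the claimed gap is $O(1)$ and an instance with two vertices suffices. Otherwise take $(V,\rho,y)$ from Proposition \ref{prop:metric}.

By (ii), the maximum of $\sum_ed_e\norm{F_e}_1$ over contractions into $\ell_1$ is at most some $w=O(1/(\kappa\sqrt m))$. This maximum is a linear program over non-negative combinations of cuts. Its dual gives a graph $C'$ with $C'(S)\ge D(S)$ for all $S$, and $\sum_ec'_e\rho(e)\le w$.

Consider the following reversible random step from $u$. Resample each coordinate of $y(u)$ with probability $\eta$, and move to a uniform vertex $v$ in the fiber of the result. Let $N$ be the graph with $\cE_N(f)=\frac12\E(f_u-f_v)^2$ for this step. The transition operator has eigenvalue $(1-\eta)^{|I|}$ on $\prod_{j\in I}y_j$, and it kills functions with mean zero on every fiber. There are at most $m^k\le r$ sets $I$ with $1\le|I|\le k$. So for every $t\ge0$, the cost graph $C=N+tC'$ has
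\begin{equation}\label{eq:spec}
\lambda_{r+1}\ge1-(1-\eta)^{k+1}\ge(k+1)\,\eta\,(1-\gamma/2),\qquad\Phi^*\ge t,\qquad\sdp\ge\lambda_1\ge\eta .
\end{equation}
By (i), the total demand of $\rho$ is at least $1-O(\kappa)$, and its cost in $N$ is at most $\eta+O(\kappa)$. Hence
\begin{equation}\label{eq:value}
\sdp\le\eta+O(\kappa)\le(1+\gamma/2)\,\eta\qquad\text{for all }t\le\kappa/w .
\end{equation}
Take $t=\kappa/w$. Then $\lambda_{r+1}\ge(1-\gamma)(k+1)\sdp$, and the gap is $\Omega(\kappa^2\sqrt m/\eta)=\Omega(\gamma^3k^{-1}r^{1/(2k)})$.
\end{proof}

Corollary \ref{cor}(i) and (ii) follow from Theorem \ref{thm:main} and from Theorem \ref{thm:lower} with $k=\lfloor K\rfloor$ and $\gamma=1-K/(k+1)$.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
For the upper bound, let $K=\Phi^*/\sdp$, and assume $K\ge2$. The hypothesis gives $\lambda_{r+1}\ge K\cdot\sdp$. So $K\lesssim r^{A/K}\sqrt{\log r}$ by Theorem \ref{thm:restate}. If $K\ge4A\ln r/\ln\ln r$, the right side is $O((\log r)^{3/4})$, which is a contradiction for large $r$.

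For the lower bound, use the construction above with $\gamma=1/2$ and $m=A_3k^4$. Here the constant integer $A_3$ is large enough that $\kappa/w\ge1$. Take the largest $k$ with $m^k\le r$, so that $k=\Omega(\log r/\log\log r)$. For all $t\in[0,1]$, \eqref{eq:spec} and \eqref{eq:value} give $\lambda_{r+1}\ge1/3$ and $\sdp\le1/k$.

At $t=0$, the cut $\{u:y_1(u)=1\}$ has sparsity $\eta=1/(2k)$. At $t=1$, we have $\Phi^*\ge1$. By continuity, for large $k$ some $t$ gives $\Phi^*=(1-\delta)/3$. This instance has $\lambda_{r+1}\ge\Phi^*/(1-\delta)$ and gap at least $(1-\delta)k/3$.
\end{proof}

\section{Conclusion}
Under the spectral condition of \cite{DV}, the SDP with triangle inequalities has worst-case gap $\Theta(\log r/\log\log r)$. It can be rounded with a loss of $O(\sqrt r/\delta)$, and with a much smaller loss when $\lambda_{r+1}$ is far above the SDP value.

Theorem \ref{thm:gap} concerns the value of the SDP. It does not give an algorithm that finds a $\mathrm{polylog}(r)$-approximate cut when $\sdp$ is close to $\lambda_{r+1}$, and we do not know whether one exists. For $\delta<1/2$, rounding an arbitrary optimal solution by contractions cannot beat $\sqrt r$. To see this, take an instance from Theorem \ref{thm:lower} with $\lambda_{r}\ge\sdp/(1-\delta)$, and add a disjoint edge of sparsity $\sdp$. The new instance has $\lambda_{r+1}\ge\Phi^*/(1-\delta)$. It has an optimal solution that puts both new vertices at one point, and every cut that keeps them together has sparsity $\Omega_\delta(\sqrt r)\,\Phi^*$.

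We leave two quantitative questions open. Is the exponent $1/(2\lfloor K\rfloor)$ also correct for general demands when $K>2$? We have determined it only up to a constant factor. And is the dependence on $\delta$ in $\sqrt r/\delta$ optimal?

\end{document}
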